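\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{obs}[tm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Space complexity of list $H$-colouring:\\ a short proof of the dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Egri, Hell, Larose and Rafiey proved that the list homomorphism problem for a digraph $H$ is in logspace if $H$ has no circular $N$, and is NL-hard otherwise. They also showed that the first case occurs exactly when $H$ has a Hagemann-Mitschke chain of conservative polymorphisms, and that it can be recognised in polynomial time. We give a short, self-contained proof of all of these statements. Our algorithm solves instances with smaller lists to find maps that send solutions to solutions, and then composes these maps one vertex at a time. The Hagemann-Mitschke chain comes from a closure argument instead of a case analysis. Both constructions rest on the same lemma about three walks.
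\end{abstract}

\section{Introduction}

Every constraint satisfaction problem (CSP) with a fixed finite template is in P or is NP-complete, as conjectured by Feder and Vardi \cite{fv} and proved by Bulatov \cite{bul17} and Zhuk \cite{zhuk}. The conservative case, in which each variable may be restricted to an arbitrary list of values, was settled earlier by Bulatov \cite{bul11}, and Hell and Rafiey \cite{hr} described the boundary combinatorially for digraph templates. A finer question asks which CSPs are in logspace. Larose and Tesson \cite{lt} conjectured that, among CSPs of bounded width, the answer is governed by the identities of Hagemann and Mitschke \cite{hm}. For list homomorphism problems this was confirmed for undirected graphs in \cite{eklt}, and for all digraphs by Egri, Hell, Larose and Rafiey \cite{ehlr}.

\textbf{Our results:} Fix a finite digraph $H$. The input to LHOM($H$) is a digraph $G$ with a list $L(v)\subseteq V(H)$ for each vertex $v$. A \emph{solution} of $(G,L)$ is a homomorphism $f:G\to H$ with $f(v)\in L(v)$ for all $v$, and the question is whether one exists. We give a new proof of the main theorem of \cite{ehlr}. Circular $N$s and HM-chains are introduced in Definitions~\ref{def-N} and~\ref{def-HM}.

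\begin{tm}[\cite{ehlr}]\label{main}
For every digraph $H$ the following hold.
\begin{enumerate}
\item $H$ admits an HM-chain of conservative polymorphisms if and only if it has no circular $N$.
\item If $H$ has no circular $N$, then LHOM($H$) is in logspace. If it has one, LHOM($H$) is NL-hard.
\item Whether $H$ has a circular $N$ can be decided in time polynomial in $|V(H)|$.
\end{enumerate}
\end{tm}

Conservativity is left implicit in the statement in \cite{ehlr}. It is used in the proof there, and it cannot be dropped (see Section~\ref{sect-remarks}).

The difficult parts of the theorem are the algorithm and the construction of the chain. A second algorithm is due to Dalmau, Egri, Hell, Larose and Rafiey \cite{dehlr}, who reach the stronger conclusion that the problem is expressible in symmetric Datalog. Kazda \cite{kazda} showed in general, by an argument involving Ramsey theory, that an HM-chain lets one replace a linear Datalog program by a symmetric one. Egri \cite{egri} pointed out that the algorithm of \cite{ehlr} and the analysis in \cite{dehlr} are both complicated and that no simple algorithm was known for digraphs, and he supplied one for oriented trees. The algorithm below works for all digraphs without a circular $N$.

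We use only three outside facts. Undirected reachability is in logspace \cite{reingold}. Directed non-reachability is NL-complete \cite{imm,sze}. A composition of a constant number of logspace transducers is computable in logspace.

\textbf{Our techniques and outline:} Section~\ref{sect-prelim} contains the definitions, the hardness proof and a ranking of the pairs of vertices of $H$. Section~\ref{sect-algo} describes the algorithm, and Section~\ref{sect-correct} proves it correct.

We keep the framework of \cite{ehlr}: induct on the list size, and eliminate pairs $a,b$ from the lists in order of rank, using connectivity in a graph of triples. In \cite{ehlr}, a test at each vertex decides which of $a,b$ to delete. Deletions that are safe separately may conflict, so the vertices are organised into groups with representatives, and much of the proof is spent reconciling different groups. Our test instead returns a map $L(v)\to L(v)$ for every $v$, and these maps together send solutions to solutions. Such families cannot conflict, because they can be composed. The composition acts on each list separately, so logarithmic space suffices to evaluate it, however many families there are.

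Reducing a CSP by such \emph{consistent maps}, found by solving an instance whose variables are variable-value pairs, is an idea of Mar\'oti \cite{maroti,mmmp} from the polynomial-time setting. Bulatov \cite{bul16} used it for conservative CSPs. What we add is a choice of auxiliary lists that needs only undirected connectivity, together with the vertex-by-vertex composition.

Section~\ref{sect-algebra} constructs the chain. Its length is the same as in \cite{ehlr}, but the several pages of cases there are replaced by one application of Lemma~\ref{three}, the lemma that also justifies the algorithm. Section~\ref{sect-remarks} treats recognition. The pair digraph, the rank, Lemmas~\ref{rank} and~\ref{three}, and the arguments for the easy parts (Theorems~\ref{hard} and~\ref{recog} and Lemma~\ref{noHM}) are adapted from \cite{ehlr}. We prove all of them here.

\section{Preliminaries}\label{sect-prelim}

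In a digraph, call $uv$ a \emph{$+$-edge} if $uv$ is an arc, and a \emph{$-$-edge} if $vu$ is an arc. A \emph{walk} $X=x_0,\dots,x_n$ comes with directions $\eps_0,\dots,\eps_{n-1}\in\{+,-\}$ such that \emph{step} $i$, namely $x_ix_{i+1}$, is an $\eps_i$-edge. We write $X_j$ for the initial part $x_0,\dots,x_j$, and $X^{-1}$ for $X$ traversed backwards, with each direction flipped. Walks are \emph{congruent} if they have the same sequence of directions.

Let $X,Y,Z$ be congruent walks in $H$. If $x_iy_{i+1}$ is an $\eps_i$-edge, we call it a \emph{faithful edge} from $X$ to $Y$ at step $i$. If there is no faithful edge from $X$ to $Y$, then $X$ \emph{avoids} $Y$. This is equivalent to $Y^{-1}$ avoiding $X^{-1}$, and for walks of positive length it implies $x_i\ne y_i$ for all $i$. The walk $Z$ \emph{protects} $Y$ from $X$ if $j\le i$ whenever $x_iz_{i+1}$ and $z_jy_{j+1}$ are faithful. For walks of positive length, this says that for some step $s$,
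\begin{equation}\label{protect}
\text{no faithful edge goes from $X$ to $Z$ before step $s$, or from $Z$ to $Y$ after step $s$.}
\end{equation}

\begin{dfn}\label{def-N}
A \emph{circular $N$} consists of congruent walks of positive length, $X$ from $x$ to $x$, $Y$ from $y$ to $y$, and $Z$ from $y$ to $x$, such that $X$ avoids $Y$ and $Z$ protects $Y$ from $X$.
\end{dfn}

\begin{lemma}\label{gadget}
Given a circular $N$ as above, no walk $W$ congruent to $X$ with $w_i\in\{x_i,y_i,z_i\}$ for all $i$ leads from $x$ to $y$.
\end{lemma}

\begin{proof}
Suppose $W$ does. Take the least $i$ with $w_{i+1}\ne x_{i+1}$ and the greatest $j$ with $w_j\ne y_j$. Then $x_iw_{i+1}$ and $w_jy_{j+1}$ are faithful. Since $X$ avoids $Y$, we get $w_{i+1}=z_{i+1}\ne y_{i+1}$ and $w_j=z_j$. Thus $x_iz_{i+1}$ and $z_jy_{j+1}$ are faithful and $j\ge i+1$, contrary to protection.
\end{proof}

\begin{tm}\label{hard}
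LHOM($H$) is NL-hard whenever $H$ has a circular $N$.
\end{tm}

\begin{proof}
Let $D$ be a loopless digraph with distinct vertices $s,t$. Give $s$ the list $\{x\}$, give $t$ the list $\{y\}$, and give every other vertex the list $\{x,y\}$. Replace each arc $uv$ by a path from $u$ to $v$ with the directions of $X$, whose $i$th inner vertex has the list $\{x_i,y_i,z_i\}$. This can be done in logspace. By Lemma~\ref{gadget}, a solution sends every vertex reachable from $s$ to $x$, so there is no solution if $t$ is reachable. If $t$ is not reachable, send the reachable vertices of $D$ to $x$ and the others to $y$, and map each path to $X$, $Y$ or $Z$.
\end{proof}

The \emph{pair digraph} $H^+$ has as vertices the ordered pairs of distinct vertices of $H$. It has an arc $(x,y)\to(x',y')$ if, for some $\eps$, both $xx'$ and $yy'$ are $\eps$-edges and $xy'$ is not. (These conditions already imply $x\ne y$ and $x'\ne y'$.) The \emph{rank} $\mu(x,y)\ge1$ is the largest number of strong components met by a directed walk of $H^+$ ending at $(x,y)$. We also put $\mu(x,x)=0$.

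\begin{lemma}\label{rank}
Assume that $H$ has no circular $N$. If $xx'$ and $yy'$ are $\eps$-edges and $xy'$ is not, then $\mu(x,y)\le\mu(x',y')$. If the two ranks are equal, then $yx'$ is not an $\eps$-edge either.
\end{lemma}

\begin{proof}
The rank is constant on each strong component and increases strictly along any arc between different components. This gives the inequality, and shows that in case of equality the arc $(x,y)\to(x',y')$ begins a closed directed walk in $H^+$. The coordinates of that walk are congruent closed walks $X=x,x',\dots,x$ and $Y=y,y',\dots,y$ with first direction $\eps$, and $X$ avoids $Y$. If $yx'$ were an $\eps$-edge, replacing the first vertex of $X$ by $y$ would give a walk $Z$ satisfying (\ref{protect}) with $s=0$, and hence a circular $N$.
\end{proof}

All the homomorphisms in our two main constructions arise by switching between two given ones. Let $g,g'$ be homomorphisms from a digraph $D$ to $H$. Say that $u$ \emph{forces} $v$ if, for some $\eps$, $uv$ is an $\eps$-edge of $D$ and $g(u)g'(v)$ is not an $\eps$-edge of $H$. In that case $(g(u),g'(u))\to(g(v),g'(v))$ is an arc of $H^+$, so the rank of this pair of values does not decrease. A set is \emph{closed} if it contains every vertex forced by one of its members.

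\begin{obs}\label{switch}
If $U\subseteq V(D)$ is closed, then the map equal to $g$ on $U$ and to $g'$ elsewhere is a homomorphism from $D$ to $H$.
\end{obs}

\begin{proof}
Only edges $uv$ with $u\in U$ and $v\notin U$ need checking. They are preserved because $u$ does not force $v$.
\end{proof}

\section{The Logspace Algorithm}\label{sect-algo}

In this section and the next, $H$ is a fixed digraph with $h$ vertices and no circular $N$. By induction on $s$, we build a logspace transducer $A_s$ that takes an instance with lists of size at most $s$, and either outputs a solution or correctly reports that there is none. Then $A_h$ solves LHOM($H$). For $s=1$ there is at most one candidate map, and $A_1$ checks it. Now let $s\ge2$ and assume that $A_{s-1}$ has been built.

Call a pair $(a,b)$ of distinct vertices of $H$ \emph{dominant} for $L$ if $\mu(c,d)\le\mu(a,b)$ whenever $c$ and $d$ lie in a common list. For each pair $(a,b)$ we shall define a logspace transducer $T(a,b)$. It turns an instance $(G,L)$ with lists of size at most $s$ into an instance $(G,L')$ such that:
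\begin{itemize}
\item[(T1)] $L'(v)\subseteq L(v)$ for every $v$, and the inclusion is strict if $a,b\in L(v)$;
\item[(T2)] if $(a,b)$ is dominant for $L$ and $(G,L)$ has a solution, then $(G,L')$ has a solution.
\end{itemize}

The algorithm $A_s$ goes through the pairs $(a,b)$ in order of non-increasing rank, applies $T(a,b)$ to the current instance $s-1$ times for each pair, and finally runs $A_1$.

By (T1), a list still containing $a$ and $b$ after these $s-1$ applications would have lost $s-1$ elements, which is impossible. So once a pair has been treated, no list contains both of its members. Consequently each pair is dominant while it is being treated, and at the end all lists have size at most one. By (T2), the final instance has a solution if the original one does, and by (T1), any solution of the final instance solves the original one. Since $A_s$ is a composition of at most $h^3$ logspace transducers, it runs in logspace.

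\subsection{The Transducer $T(a,b)$}

We associate two graphs with $(G,L)$.
\begin{itemize}
\item The digraph $G_L$ has a vertex $(v,d)$ for each $v\in V(G)$ and $d\in L(v)$. It has an arc from $(v,d)$ to $(w,e)$ if $vw$ is an arc of $G$ and $de$ is an arc of $H$.
\item The undirected \emph{triple graph} has a vertex $(v,c,d)$ for each $v\in V(G)$ and distinct $c,d\in L(v)$. It joins $(v,c,d)$ to $(w,c',d')$ if, for some $\eps$, $vw$ is an $\eps$-edge of $G$, both $cc'$ and $dd'$ are $\eps$-edges of $H$, and neither $cd'$ nor $dc'$ is. Flipping $\eps$ shows that this relation is symmetric.
\end{itemize}

Call $x\in V(G)$ \emph{relevant} if $a,b\in L(x)$. For such an $x$, let $C_x$ be the component of $(x,a,b)$ in the triple graph, and put
\[
B_x(v)=\{d:\ (v,c,d)\in C_x\text{ for some }c\}.
\]
Thus $b\in B_x(x)$. Give the vertices of $G_L$ the lists
\[
L_x(v,d)=\begin{cases}L(v)\setminus B_x(v)&\text{if }d\in B_x(v),\\ \{d\}&\text{otherwise.}\end{cases}
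\]
These lists have size at most $s-1$, so we may run $A_{s-1}$ on $(G_L,L_x)$. If it returns a solution, we denote that solution by $g_x$ and say that $x$ \emph{passes}. Otherwise $x$ \emph{fails}. Note that $g_x(v,\cdot)$ maps $L(v)$ into $L(v)\setminus B_x(v)$.

Let $x_1,\dots,x_t$ be the relevant vertices that pass, in input order. For each $v\in V(G)$ define a map from $L(v)$ to itself by
\[
\varphi_v=g_{x_t}(v,\cdot)\circ\dots\circ g_{x_1}(v,\cdot),
\]
which is the identity if $t=0$. The transducer $T(a,b)$ outputs $G$ with the lists
\[
L'(v)=\begin{cases}\varphi_v(L(v))\setminus\{a\}&\text{if $v$ is relevant and fails,}\\ \varphi_v(L(v))&\text{otherwise.}\end{cases}
\]

This takes logarithmic space. Reingold's algorithm decides membership in $B_x(v)$, so $(G_L,L_x)$ is computable in logspace from $(G,L)$ and $x$. Composing with $A_{s-1}$, we can decide in logspace whether $x$ passes, and compute any required value of $g_x$. To evaluate $\varphi_v(d)$, scan the relevant vertices $x$ in order, replacing $d$ by $g_x(v,d)$ whenever $x$ passes. Every $g_x$ is computed from the same input $(G,L)$, so between these calls we store only $v$, $x$ and a bounded number of vertices of $H$.

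\section{Correctness of $T(a,b)$}\label{sect-correct}

\subsection{An Auxiliary Lemma}

The following is a form of \cite[Lemma 4.2]{ehlr}.

\begin{lemma}\label{three}
Let $P,Q,R$ be congruent walks in $H$ such that $P$ and $Q$ avoid each other and $r_0=p_0\ne q_0$. Put $m=\mu(p_0,q_0)$, and suppose that $\mu(r_j,q_j)\le m$ for all $j$. Then $R$ and $Q$ avoid each other, and $\mu(r_j,q_j)=m$ for all $j$.
\end{lemma}

\begin{proof}
We show by induction on $j$ that $R_j$ and $Q_j$ avoid each other and that $\mu(r_j,q_j)=m$. This is clear for $j=0$. Assume it for $j$.

Suppose that $r_jq_{j+1}$ is faithful. Let $X$ be $Q_{j+1}$ followed by its reverse, and let $Y$ be $P_{j+1}$ followed by its reverse. As $P$ and $Q$ avoid each other, $X$ avoids $Y$. Replacing the first $j+1$ vertices of $X$ by $r_0,\dots,r_j$ gives a congruent walk $Z$ from $p_0$ to $q_0$. There is no faithful edge from $X$ to $Z$ before step $j$, because $Q_j$ avoids $R_j$. There is none from $Z$ to $Y$ after step $j$, because $Z$ then coincides with $X$. By (\ref{protect}) we have a circular $N$, a contradiction.

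So $r_jq_{j+1}$ is not faithful, and Lemma~\ref{rank} gives $m=\mu(r_j,q_j)\le\mu(r_{j+1},q_{j+1})\le m$. By the equality case of that lemma, $q_jr_{j+1}$ is not faithful either.
\end{proof}

\subsection{Analysis of $T(a,b)$}

\begin{lemma}\label{passes}
Let $(a,b)$ be dominant for $L$, and let $x$ be relevant. If $(G,L)$ has a solution $f$ with $f(x)=a$, then $x$ passes.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{follow}
d\in B_x(v)\quad\Longrightarrow\quad (v,f(v),d)\in C_x\ \text{ and }\ \mu(f(v),d)=\mu(a,b).
\end{equation}
Take a walk from $(x,a,b)$ to some $(v,c,d)$ in the triple graph. Its coordinates are congruent walks $W$ in $G$ and $P,Q$ in $H$, where $P$ and $Q$ avoid each other. Let $R=f(W)$, so that $r_0=a=p_0$. Since $r_j,q_j\in L(w_j)$, dominance gives $\mu(r_j,q_j)\le\mu(a,b)$. By Lemma~\ref{three}, all these ranks equal $\mu(a,b)$, and $R$ and $Q$ avoid each other. Hence the triples $(w_j,r_j,q_j)$ form a walk from $(x,a,b)$ to $(v,f(v),d)$, which proves (\ref{follow}). In particular $f(v)\notin B_x(v)$ for every $v$, since $\mu(f(v),f(v))=0$.

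Now consider the homomorphisms $g(v,d)=f(v)$ and $g'(v,d)=d$ from $G_L$ to $H$. We claim that $U=\{(v,d):d\in B_x(v)\}$ is closed. Suppose that $(v,d)\in U$ forces $(w,e)$ along an $\eps$-edge. Then $f(v)f(w)$ and $de$ are $\eps$-edges, and $f(v)e$ is not. By (\ref{follow}), Lemma~\ref{rank} and dominance,
\[
\mu(a,b)=\mu(f(v),d)\le\mu(f(w),e)\le\mu(a,b).
\]
By the equality case of Lemma~\ref{rank}, $d\,f(w)$ is not an $\eps$-edge. So $(w,f(w),e)$ is adjacent to $(v,f(v),d)\in C_x$, and $(w,e)\in U$ as claimed.

By Observation~\ref{switch}, sending $(v,d)$ to $f(v)$ if $d\in B_x(v)$, and to $d$ otherwise, is a homomorphism. It respects the lists $L_x$ because $f(v)\in L(v)\setminus B_x(v)$.
\end{proof}

\begin{lemma}\label{correct}
The transducer $T(a,b)$ satisfies {\rm(T1)} and {\rm(T2)}.
\end{lemma}

\begin{proof}
Clearly $L'(v)\subseteq L(v)$. Let $v$ be relevant. If $v$ fails, then $a\notin L'(v)$. If $v$ passes, then $g_v(v,\cdot)$ is one of the factors of $\varphi_v$, and its image omits $b$. A composition of maps from a finite set to itself is onto only if every factor is onto, so $L'(v)\ne L(v)$. This proves (T1).

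For (T2), let $f$ be a solution of $(G,L)$. Then $v\mapsto(v,f(v))$ is a homomorphism from $G$ to $G_L$. So for every $x$ that passes, $v\mapsto g_x(v,f(v))$ is again a solution of $(G,L)$. Applying this to $x_1,\dots,x_t$ in turn shows that $f'(v)=\varphi_v(f(v))$ is a solution of $(G,L)$. By Lemma~\ref{passes}, $f'$ does not take the value $a$ at any relevant vertex that fails. Hence $f'$ is a solution of $(G,L')$.
\end{proof}

This completes the induction of Section~\ref{sect-algo}. Together with Theorem~\ref{hard}, it proves part~2 of Theorem~\ref{main}.

\section{Algebraic Results}\label{sect-algebra}

An $n$-ary \emph{polymorphism} of $H$ is a homomorphism $H^n\to H$, where the arcs of $H^n$ are defined coordinatewise. It is \emph{conservative} if its value is always one of its arguments.

\begin{dfn}\label{def-HM}
Ternary operations $f_1,\dots,f_k$ form a \emph{Hagemann-Mitschke chain (HM-chain)} if, for all $x,y$,
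\[
f_1(x,y,y)=x,\qquad f_i(x,x,y)=f_{i+1}(x,y,y)\quad(1\le i<k),\qquad f_k(x,x,y)=y.
\]
\end{dfn}

The next two lemmas prove part~1 of Theorem~\ref{main}.

\begin{lemma}\label{noHM}
A digraph with a circular $N$ has no HM-chain of conservative polymorphisms.
\end{lemma}

\begin{proof}
Let $X,Y,Z$ be as in Definition~\ref{def-N}, and let $f$ be a conservative ternary polymorphism. The vertices $f(x_j,z_j,y_j)\in\{x_j,y_j,z_j\}$ form a walk congruent to $X$ from $f(x,y,y)$ to $f(x,x,y)$. By Lemma~\ref{gadget}, $f(x,y,y)=x$ implies $f(x,x,y)=x$. Applied to each member of an HM-chain in turn, this gives $f_k(x,x,y)=x\ne y$, a contradiction.
\end{proof}

\begin{lemma}\label{HM}
Suppose that $H$ has no circular $N$, and let $k\ge1$ be an upper bound on $\mu$. Then $H$ has an HM-chain of $k$ conservative polymorphisms.
\end{lemma}

\begin{proof}
For $i\ge1$, put $x*_iy=x$ if $\mu(x,y)\ge i$, and $x*_iy=y$ otherwise. The pairs of rank at least $i$ form a closed set for the two projections $H^2\to H$, so $*_i$ is a polymorphism by Observation~\ref{switch}. We have $x*_1y=x$ and $x*_{k+1}y=y$. It therefore suffices to find, for each $1\le i\le k$, a conservative polymorphism $f_i$ with
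\begin{equation}\label{goal}
f_i(x,y,y)=x*_iy\qquad\text{and}\qquad f_i(x,x,y)=x*_{i+1}y.
\end{equation}

Let $D$ be the subdigraph of $H^3$ induced by the triples $(a,b,c)$ with $\mu(b,c)\le i$. The map
\[
\rho(a,b,c)=(a,\ b,\ b*_{i+1}c)
\]
is a homomorphism from $H^3$ to $D$: it fixes the triples in $D$, and sends any other $(a,b,c)$ to $(a,b,b)$. Define forcing in $D$ with respect to the projections $g(a,b,c)=a$ and $g'(a,b,c)=c$. Let $U$ be the smallest closed set containing all triples $(u,v,v)$ with $\mu(u,v)\ge i$. By Observation~\ref{switch}, the map $\sigma$ equal to $g$ on $U$ and to $g'$ elsewhere is a homomorphism from $D$ to $H$. So $f_i=\sigma\circ\rho$ is a conservative polymorphism.

Forcing does not decrease $\mu(a,c)$, so $\mu(a,c)\ge i$ for all $(a,b,c)\in U$. Hence $(x,y,y)\in U$ exactly when $\mu(x,y)\ge i$, which is the first equation of (\ref{goal}). If $\mu(x,y)>i$, then $f_i(x,x,y)=\sigma(x,x,x)=x$, as the second equation requires. It remains to show that $(x,x,y)\notin U$ when $\mu(x,y)\le i$.

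Suppose otherwise. Then a sequence of forcing steps in $D$ leads from some $(u,v,v)$ with $\mu(u,v)\ge i$ to $(x,x,y)$. The rank $\mu(a,c)$ must equal $i$ throughout. By the equality case of Lemma~\ref{rank}, the walks formed by the first and third coordinates avoid each other. Reading the three coordinates backwards, we get congruent walks
\[
P\text{ from $x$ to $u$},\qquad R\text{ from $x$ to $v$},\qquad Q\text{ from $y$ to $v$},
\]
where $P$ and $Q$ avoid each other. Moreover $\mu(r_j,q_j)\le i=\mu(x,y)$ for all $j$, because the sequence lies in $D$. Lemma~\ref{three}, applied at the last vertices of $R$ and $Q$, now gives $\mu(v,v)=i$. This contradicts $\mu(v,v)=0$.
\end{proof}

\section{Additional Remarks}\label{sect-remarks}

The remaining part of Theorem~\ref{main} is a reachability computation.

\begin{tm}\label{recog}
The existence of a circular $N$ in $H$ is decidable in time polynomial in $|V(H)|$.
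\end{tm}

\begin{proof}
Form a digraph on $V(H)^3\times\{1,2\}$. Whenever $aa',bb',cc'$ are $\eps$-edges of $H$ and $ac'$ is not, include the following arcs:
\begin{itemize}
\item $(a,b,c,1)\to(a',b',c',1)$, provided that $ab'$ is not an $\eps$-edge;
\item $(a,b,c,1)\to(a',b',c',2)$;
\item $(a,b,c,2)\to(a',b',c',2)$, provided that $bc'$ is not an $\eps$-edge.
\end{itemize}
Read the first three coordinates of a directed walk as $X,Z,Y$, and take the step from layer $1$ to layer $2$ as the step $s$ in (\ref{protect}). Then $H$ has a circular $N$ exactly when $(x,x,y,2)$ is reachable from $(x,y,y,1)$ for some $x,y$.
\end{proof}

Part~1 of Theorem~\ref{main} is false for arbitrary polymorphisms. Let $H$ have vertex set $\mathbb Z_2^2$, with an arc from $pq$ to $qr$ for all $p,q,r\in\mathbb Z_2$. The operation $x+y+z$ is a polymorphism and forms an HM-chain on its own. However, the forward walks $X=00,00,00$, $Y=11,11,11$ and $Z=11,10,00$ form a circular $N$.

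Our proofs use nothing about directions except that each has an opposite. They therefore apply to any finite family of binary relations, with $\eps$ ranging over the relations and their converses. This recovers the logspace bound of \cite{dehlr} for binary conservative CSPs. It does not recover expressibility in symmetric Datalog, since the maps $\varphi_v$ depend on an ordering of the input.

\subsection{Open Problems}

Egri, Hell, Larose and Rafiey \cite{ehlr} ask for an extension of their classification to conservative templates of higher arity. Consistent maps can be composed in logspace whatever the arity, but Observation~\ref{switch} and the triple graph are specific to binary constraints. Is there a choice of auxiliary lists for which Lemma~\ref{passes} extends to all conservative templates of bounded width with an HM-chain?

\end{document}
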